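\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
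\newcommand{\Sym}{\operatorname{Sym}}

\title{Equivariant cohomology of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the compact connected semisimple Lie groups $K$ for which the equivariant classifying space $B_GK$ has free $RO(G)$-graded homology, with constant $p$-local coefficients, for all cyclic groups $G$. For odd $p$ this happens exactly when $p$ is very good for $K$. Over the integers only the products of symplectic groups remain, so freeness fails for every $SU(n)$ with $n\geq 3$. At very good primes, and integrally for $U(n)$, we compute the cohomology ring in terms of Weyl invariant integer-valued polynomials, and count the generators by a Molien series. We also show that for cyclic $G$ all the projective spaces $P(V)$ have free homology if and only if $|G|$ is cube-free. Finally, for an arbitrary finite group, $H\uZ\wedge B_GS^1_+$ is a wedge of invertible modules if and only if the Sylow subgroups are cyclic.
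\end{abstract}
\maketitle

\section{Introduction}

This paper is about characteristic classes of equivariant bundles. For a finite group $G$ and a compact Lie group $K$, the $G$-equivariant principal $K$-bundles are classified by a $G$-space $B_GK$. Their integral characteristic classes are the elements of the $RO(G)$-graded ring $H^\bigstar_G(B_GK;\uZ)$, where $\uZ$ is the constant Mackey functor. When $G$ is trivial and $K$ is connected, Borel showed that away from the torsion primes of $K$ this ring is a free module, equal to the Weyl invariants in the cohomology of $BT$. We ask what becomes of his theorem for non-trivial $G$.

Say that a $G$-space $X$ \emph{splits} if the $H\uZ$-module $H\uZ\wedge X_+$ is a wedge of suspensions $\Sigma^\alpha H\uZ$ with $\alpha\in RO(G)$. It \emph{splits at $p$} if this holds after localizing at $p$. This is the natural meaning of freeness, and it reduces the additive structure to the cohomology of a point.

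The subject begins with Lewis's computation for projective spaces over $C_p$ \cite{Lew}, and the freeness theorem of Ferland and Lewis \cite{FL}. Later work treats $B_GS^1$ and $B_GS^3$ for $G=C_{pq}$ \cite{BG,Cho}, $B_{C_p}O(2)$ \cite{Shu}, and $B_{C_2}U(2)$ in an extended grading \cite{CH}, with various coefficients. In arbitrary rank there are rational results \cite{BDN,Geo}. Our starting point is the work of Basu, Dey and Karmakar \cite{BDK}. They prove that $B_GS^1$ and $B_GS^3$ split for every cyclic $G$, and they compute the mod $p$ cohomology rings for $G=C_{p^m}$. For $G=C_p$ they split the projective space $P(V)$ of every representation.

These results suggest that $B_GK$ should split at every prime which is not a torsion prime of $K$. Our main theorem shows that this is false, and gives the correct condition. Recall that $p$ is \emph{very good} for a simply connected simple group in the following cases: $p\nmid n$ for $SU(n)$; $p\geq 3$ for $Sp(n)$ and $Spin(n)$; $p\geq5$ for $G_2,F_4,E_6,E_7$; and $p\geq 7$ for $E_8$. We count $SU(2)=Sp(1)$ as symplectic. (see \S\ref{pfA})

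\begin{thma} Let $K$ be a compact connected semisimple Lie group.\\
a) $B_GK$ splits at $p$ for every cyclic group $G$ if and only if $p\nmid|\pi_1K|$ and each simple factor of the universal cover of $K$ is symplectic or has $p$ as a very good prime.\\
b) $B_GK$ splits for every cyclic group $G$ if and only if $K$ is a product of symplectic groups.\\
c) If $n\geq3$ and $p\mid n$, then $B_GSU(n)$ does not split at $p$ for any cyclic group $G$ of order divisible by $p^{p+2}$.
\end{thma}

Every fixed point set of $B_GSU(n)$ has torsion-free cohomology concentrated in even degrees. The failure in (c) comes from the way in which these sets fit together.

At very good primes we obtain the whole ring. Let $\T$ be the circle group, containing the cyclic groups $C_d$, and let $\lambda$ be its standard character. Let $\alpha$ be an integer combination of $\C,\lambda,\lambda^2,\dots$. Write
\[\alpha(d)=\dim_\C\alpha^{C_d},\qquad S_{p,k}(\alpha)=\alpha(p)+\alpha(p^2)+\dots+\alpha(p^k).\]
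Let $\Lambda$ be a lattice and $f$ a polynomial function on $\Lambda\otimes\Q$. For $k\geq0$, define $v_{p,k}(f)$ to be the least $p$-adic valuation of a coefficient of any of the polynomials $y\mapsto f(x+p^ky)$, $x\in\Lambda$. Put
\[\cA^\alpha(\Lambda)=\{f\mid \deg f\leq\alpha(1),\ v_{p,k}(f)\geq S_{p,k}(\alpha)\text{ for all } p \text{ and all } k\geq0\}.\]
These groups form a graded ring $\cA(\Lambda)$. It is an algebra over $\RR=\cA(0)$, and $\RR$ maps to $H_G^\bigstar(\pt;\uZ)$ for every cyclic $G$ (Proposition \ref{point}).

Now let $K$ be compact and connected, with maximal torus $T$, Weyl group $W$ and $\Lambda=\pi_1T$. Call $p$ \emph{admissible} if it is not a torsion prime of $K$ and a Sylow $p$-subgroup of $W$ permutes a basis of $\Lambda_{(p)}$. A prime which is very good for all the simple factors is admissible, and all primes are admissible for $U(n)$ and for tori. Write $\phi_n=\lambda+\lambda^2+\dots+\lambda^n$. (see \S\ref{pfB})

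\begin{thmb} Let $G$ be cyclic and $p$ admissible for $K$. Take coefficients in $\uZ_{(p)}$.\\
a) There are isomorphisms of rings
\[H^\bigstar_G(B_GK)\cong H^\bigstar_G(B_GT)^W\cong H^\bigstar_G(\pt)\otimes_\RR\cA(\Lambda)^W.\]
For $U(n)$ and for tori they hold with coefficients in $\uZ$.\\
b) $B_GK$ splits at $p$. The summands may be taken in the degrees $\sum_k n_k\phi_{p^k}$, and the number in this degree is the coefficient of $\prod_k z_k^{n_k}$ in
\[\frac1{|W|}\sum_{w\in W}\ \prod_{k\geq0}\frac{\det(1-z_k^p\,w)}{\det(1-z_k\,w)}.\]
\end{thmb}

For $K=S^1$, part (a) gives a closed formula for the integral ring structure (Example \ref{table}), where \cite{BDK} gives closed relations modulo $p$ for $G=C_{p^m}$. We also determine how far the splitting of projective spaces extends to other representations and to other groups. (see Theorems \ref{cubefree} and \ref{sylow})

\begin{thmc}
a) Let $G$ be cyclic. Then $P(V)$ splits for every finite-dimensional complex representation $V$ if and only if $|G|$ is cube-free. For each $p$ there is a linear action of $C_{p^3}$ on $\C P^{10}$ which does not split.\\
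b) Let $G$ be any finite group. Then $H\uZ\wedge B_GS^1_+$ is a wedge of invertible $H\uZ$-modules if and only if all Sylow subgroups of $G$ are cyclic.
\end{thmc}

The proofs extend the actions to $\T$, where the classes in even degrees become polynomials subject to divisibility conditions. In this language the splitting of $B_GS^1$ corresponds to Amice's theorem \cite{Ami} that the binomial polynomials are orthogonal for all the locally analytic norms $v_{p,k}$. The negative part of Theorem A rests on the fact that the symmetric polynomials on the root lattice $A_{n-1}$ have no such basis, which we detect with the Cartier operator. The example in Theorem C was suggested by Bhargava's orderings \cite{Bha}, which depend on the radius of analyticity. We do not settle the case where $K$ has a positive-dimensional centre and $p$ is not admissible, and we do not claim that the bound $p^{p+2}$ is sharp.

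\begin{mysubsection}{Organization}
In \S\ref{mod} we collect facts about $H\uZ$-modules. We compute the even part of the $\T$-equivariant cohomology of a point in \S\ref{circle}, and the cohomology of $B_GT$ in \S\ref{torus}. Theorem B is proved in \S\ref{pos} and Theorem A in \S\ref{neg}. The two parts of Theorem C occupy \S\ref{proj} and \S\ref{noncyc}.
\end{mysubsection}

\begin{notation} The following conventions are used throughout.
\begin{itemize}
\item $H$ denotes $H\uZ$, and coefficients are $\uZ$ unless stated otherwise. Brackets $[M,N]$ denote homotopy classes of module maps.
\item A cyclic group $G$ is regarded as a subgroup of $\T$. We grade its cohomology on the free Abelian group on $1,\lambda,\lambda^2,\dots$, together with the sign representation if $|G|$ is even. A degree is \emph{complex} if it is an integer combination of $\C=2$ and the $\lambda^d$.
\item $a_d\in H^{\lambda^d}(\pt)$ and $u_d\in H^{\lambda^d-2}(\pt)$ are the Euler and orientation classes.
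\item For $G\subseteq\T$ and complex $\alpha$, the \emph{Borel image} of a class in $H^\alpha_G(X)$ is its image in $H^{2\alpha(1)}(EG\times_GX)$. With $t=c_1(\lambda)$, the Borel images of $a_d$ and $u_d$ are $dt$ and $1$.
\item When $p$ is fixed we write $v_k$ and $S_k$ for $v_{p,k}$ and $S_{p,k}$. The $p$-adic valuation of a number is denoted $\ord$.
\end{itemize}
\end{notation}

\section{Modules over $H\uZ$}\label{mod}

Let $C$ be a non-trivial subgroup of a finite group $G$. The geometric fixed points $\Phi^CH$ form a connective commutative ring spectrum, whose $\pi_0$ is $\Z$ modulo the indices of the proper subgroups of $C$. Thus $\Phi^CH$ vanishes unless $C$ is a $p$-group for some $p$. In that case we set
\[\Psi^C(M)=\pi_*\big(H\F_p\wedge_{\Phi^CH}\Phi^CM\big),\qquad\text{so that}\qquad\Psi^C(H\wedge X_+)=H_*(X^C;\F_p).\]
These are the modular fixed points of Balmer and Gallauer, in the form given by Fuhrmann \cite{Fuh}.

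\begin{lemma}\label{detect}
Let $f$ be a map of bounded below $H$-modules. Suppose that $f$ is an underlying equivalence, and that $\Psi^C(f)$ is an isomorphism for all non-trivial $C$ of prime power order. Then $f$ is an equivalence. For $p$-local modules it suffices to consider $p$-subgroups.
\end{lemma}
\begin{proof}
Let $N$ be the cofibre. The lowest non-zero homotopy group of $\Phi^CN$ would survive in $\Psi^C(N)$. Hence all the geometric fixed points of $N$ vanish.
\end{proof}

An invertible module is compact, and its endomorphism ring is $\pi_0^GH=\Z$, detected by the underlying degree.

\begin{lemma}\label{KS}
a) Let $M$ be a module whose underlying $\pi_j$ is $\Z$. Any two invertible retracts of $M$ with underlying spectrum $\Sigma^jH\Z$ are equivalent.\\
b) A retract of a wedge of invertible $H_{(p)}$-modules is equivalent to a subwedge. Likewise, a summand of a free graded module over a graded ring with degree $0$ part $\Z_{(p)}$ is free.
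\end{lemma}
\begin{proof}
In (a), the composites $L\to M\to L'$ and $L'\to M\to L$ have degree $\pm1$. In (b), let $L_i$ be the wedge summands. By compactness, the functor $N\mapsto\bigoplus_i[L_i,N]$ is fully faithful on retracts of wedges of the $L_i$, with values in modules over $\bigoplus_{i,j}[L_i,L_j]$. It takes each $L_i$ to a cyclic module with local endomorphism ring $\Z_{(p)}$. The Crawley--J\'onsson--Warfield theorem \cite[26.5]{AF} says that a summand of a sum of such modules is isomorphic to a subsum. The same proof applies to the shifts of a graded ring.
\end{proof}

We use the following known facts for cyclic $G$.
\begin{enumerate}
\item[(F1)] $\Sigma^{\lambda^s}H\simeq\Sigma^\lambda H$ if $s$ is prime to $|G|$ \cite[\S2]{BDK}.
\item[(F2)] If all the fixed point dimensions of $\alpha$ are negative, then $H^\alpha_G(\pt)=0$. If $\alpha$ is complex and they are all $\leq0$, then $H^{\alpha+1}_G(\pt)=0$ \cite[\S3]{BDK}.
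\item[(F3)] If $V$ is a sum of characters $\lambda^d$, with each $d$ a proper divisor of $|G|$, then $H_G^{V-2l}(\pt)$ is spanned by monomials in the $a_d$ and $u_d$ \cite{BD}.
\item[(F4)] If $N\leq G$ acts trivially on $\alpha$, then inflation $H^\alpha_{G/N}(\pt)\to H_G^\alpha(\pt)$ is an isomorphism. Indeed, the categorical $N$-fixed points of $H\uZ$ are $H\uZ$.
\end{enumerate}

A wedge $\bigvee\Sigma^{\alpha_i}H$ has \emph{finite type} if all the fixed point dimensions of the $\alpha_i$ tend to infinity. It is then also the product, and by (F2) its cohomology is a free $H_G^\bigstar(\pt)$-module. By the Yoneda lemma, a map between such wedges which is an isomorphism on cohomology is an equivalence.

If $X$ splits at $p$ and $G$ acts trivially on $H_*(X)$, the degrees of the summands are orientable. If $H_*(X)$ is also even, they may be taken to be complex.

\section{$H^\bigstar_\T(\pt)$ in complex degrees}\label{circle}

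The constant Mackey functor is defined for compact Lie groups \cite[IX.4]{May}. It gives a commutative ring $\T$-spectrum $H$ which restricts to $H\uZ$ on the finite subgroups, and $H^j_\T(X)=H^j(X/\T;\Z)$ for integers $j$. For finite cyclic groups the cohomology of a point is complicated \cite{DH}, but the part of it that we need for $\T$ is simple. Note that $\RR^\beta=0$ if $\beta(1)<0$, and otherwise
\[\RR^\beta=\{c\in\Z\mid \ord_p(c)\geq S_{p,k}(\beta)\text{ for all }p,k\}.\]

\begin{prop}\label{point}
For complex $\beta$, the Borel image identifies $H^\beta_\T(\pt)$ with $\RR^\beta\, t^{\beta(1)}$.
\end{prop}
\begin{proof}
Omit the point from the notation. The cofibre sequence $\T/C_{d+}\to S^0\to S^{\lambda^d}$ gives an exact sequence
\[H^{\beta-1}_{C_d}\to H_\T^{\beta-\lambda^d}\xrightarrow{a_d}H^\beta_\T\to H^\beta_{C_d}\to H_\T^{\beta-\lambda^d+1}.\]
For $\beta=\lambda^d-2$ it produces the class $u_d$, which restricts to a unit on $C_d$. We now localize at a prime $p$.

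\emph{Injectivity.} Suppose that $\ord(d)\leq\ord(d')$ for every $\lambda^{d'}$ occurring in $\beta$. Then the Sylow $p$-subgroup of $C_d$ acts trivially on $\beta$. Restriction from $C_d$ to this subgroup is injective, so we obtain an exact sequence
\begin{equation}\tag{$*$}
0\to H_\T^{\beta-\lambda^d}\xrightarrow{a_d}H^\beta_\T\to H^{2\beta(1)}(\pt).
\end{equation}
The last map factors through the Borel image, and multiplication by $dt$ is injective. Therefore the Borel image is injective in degree $\beta$ if and only if it is injective in degree $\beta-\lambda^d$. Adding or subtracting the characters of least valuation one at a time, we reduce to trivial $\beta$, where the claim is clear.

\emph{The image when no character has negative coefficient.} Let $\beta=\lambda^{d_1}+\dots+\lambda^{d_n}-2l$, with $\ord(d_1)\leq\dots\leq\ord(d_n)$. If $l>n$, both groups vanish. If $l<0$, then $(*)$ gives $H_\T^\beta\cong H_\T^{-2l}=0$, and $\RR^\beta=0$ since $S_k(\beta)\to\infty$. Otherwise $(*)$ shows that $a_{d_1}\cdots a_{d_{n-l}}u_{d_{n-l+1}}\cdots u_{d_n}$ is a generator. Its Borel image has valuation
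\[\ord(d_1\cdots d_{n-l})=\sum_{j\geq1}\max(0,\beta(p^j))=\max_kS_k(\beta).\]

\emph{The image in general.} Let $I^\beta$ be the set of coefficients of Borel images in degree $\beta$. We claim that
\[c\in I^\beta\iff dc\in I^{\beta+\lambda^d}\text{ and }c\in I^{\beta+\lambda^d-2}.\]
One direction follows by multiplying with $a_d$ and $u_d$. Conversely, let $f$ and $g$ have coefficients $dc$ and $c$. Then $u_df=a_dg$ by injectivity, so $f$ restricts to zero on $C_d$. Hence $f=a_dh$, and $h$ has coefficient $c$.

The groups $\RR^\beta$ obey the same rule, because $S_k(\lambda^d)=\min(k,\ord(d))$ and $S_k(\C)=k$. Induction on the number of characters with negative coefficient, counted with multiplicity, completes the proof.
\end{proof}

By restriction, $H^\bigstar_G(\pt)$ is a graded $\RR$-algebra for every cyclic $G$.

\section{Ring structure of $B_GT$}\label{torus}

Let $s_0,s_1,s_2,\dots$ be the sequence $0,1,-1,2,-2,\dots$, and put $b_n(x)=\prod_{j<n}(x-s_j)$. Given coordinates $x_1,\dots,x_r$ on $\Lambda$ and a multi-index $\mu$, write $b_\mu=\prod b_{\mu_i}(x_i)$ and $\phi_\mu=\sum\phi_{\mu_i}$. The next lemma is a form of Amice's theorem \cite{Ami}.

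\begin{lemma}\label{amice}
We have $v_k(\sum c_\mu b_\mu)=\min_\mu\big(\ord(c_\mu)+S_k(\phi_\mu)\big)$. Consequently $\cA(\Lambda)$ is the free $\RR$-module on the elements $b_\mu\in\cA^{\phi_\mu}(\Lambda)$.
\end{lemma}
\begin{proof}
For an integer $x$, the least valuation of a coefficient of $b_n(x+p^ky)$ is
\[\sum_{j<n}\min(k,\ord(x-s_j))=\sum_{i=1}^k\#\{j<n\mid s_j\equiv x\bmod p^i\}.\]
The $s_j$ with $j<n$ are $n$ consecutive integers. So the sum is at least $\sum_{i=1}^k\lfloor n/p^i\rfloor=S_k(\phi_n)$, with equality for $x=s_n$. This proves the inequality $\geq$.

For equality, choose $\mu$ minimal in the product order among the indices attaining the minimum $e$. Expand at $x=(s_{\mu_1},\dots,s_{\mu_r})$, divide by $p^e$, and reduce modulo $p$. The term $\mu$ becomes a non-zero multiple of $\prod g_i(y_i)$, where $g_i$ is the product of the factors $y_i+(x_i-s_j)/p^k$ over the $j<\mu_i$ with $s_j\equiv x_i\bmod p^k$. Any other surviving term $\mu'$ has $\mu_i'>\mu_i$ for some $i$, so it is divisible by $y_ig_i(y_i)$. Since $\prod g_i\notin(y_1g_1,\dots,y_rg_r)$, the sum is non-zero.

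It follows that $\sum c_\mu b_\mu\in\cA^\alpha(\Lambda)$ if and only if $c_\mu\in\RR^{\alpha-\phi_\mu}$ for all $\mu$.
\end{proof}

The $v_k$ depend only on $\Lambda_{(p)}$. So after localizing at $p$ we may use the coordinates of any basis of $\Lambda_{(p)}$.

\begin{thm}\label{torusthm}
Let $G$ be cyclic and let $T$ be a torus with $\pi_1T=\Lambda$. Then $H\wedge B_GT_+\simeq\bigvee_\mu\Sigma^{\phi_\mu}H$, and there is a ring isomorphism, natural in $T$,
\[\kappa\colon H_G^\bigstar(\pt)\otimes_\RR\cA(\Lambda)\to H^\bigstar_G(B_GT).\]
For $f\in\cA^\alpha(\Lambda)$, the Borel image of $\kappa(f)$ is $t^{\alpha(1)}f(x/t)$.
\end{thm}
\begin{proof}
The splitting is that of \cite{BDK}, but we need it over $\T$. Let $P_N$ be the projective space on $z^{s_0},\dots,z^{s_{N-1}}\in\C[z^{\pm1}]$, where $z$ has weight $1$. The union $P$ of these $\T$-spaces is a model for $B_GS^1$. This is a two-sided version of the model used in \cite{SW}. We have $P_{n+1}/P_n\cong S^{\phi_n}$, and the Borel cohomology of $P_N$ is $\Z[x,t]/\prod_{j<N}(x-s_jt)$.

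Consider the class in $H_\T^{\phi_n}(P_{n+1})$ pulled back from $S^{\phi_n}$. For $j>n$, the obstruction to extending it from $P_j$ to $P_{j+1}$ lies in $\tilde H^1(S^U/\T)$, where $U=\lambda^{n+1}+\dots+\lambda^j$. This group vanishes, as $S^U/\T$ is the suspension of a connected space. The extended classes give $H\wedge P_{N+}\simeq\bigvee_{n<N}\Sigma^{\phi_n}H$. The Borel image of the $n$th class vanishes on $P_n$ and restricts to $\pm x^n$. So after fixing the sign it is $\prod_{j<n}(x-s_jt)$.

Taking smash products and using Proposition \ref{point}, we see that for complex $\alpha$ the group $H^\alpha_\T(P_N^r)$ injects into Borel cohomology. By Lemma \ref{amice}, each $f\in\cA^\alpha(\Lambda)$ determines a unique class with Borel image $t^{\alpha(1)}f(x/t)$. By uniqueness these classes are multiplicative, $\RR$-linear, and compatible as $N$ varies. Restricting to $G$ and passing to the limit defines $\kappa$. It takes the basis $b_\mu$ to the basis given by the splitting, so it is an isomorphism.

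It remains to check naturality. The tensor product of line bundles is represented on $P$ by multiplication of Laurent polynomials. The dual is represented by $\sum c_jz^j\mapsto\sum\bar c_jz^{-j}$. Both are $\T$-maps. Hence every homomorphism of tori is represented by a $\T$-map $P^r\to P^{r'}$ carrying each $P_N^r$ into some $P_{N'}^{r'}$, and naturality again follows from uniqueness.
\end{proof}

\begin{exam}\label{table}
The proof of Lemma \ref{amice} applies equally to the sequence $0,1,2,\dots$. So $H_G^\bigstar(B_GS^1)$ is free on the classes $y_n=\kappa\big(x(x-1)\cdots(x-n+1)\big)$ of degree $\phi_n$, and
\[y_iy_j=\sum_{k=\max(i,j)}^{i+j}\frac{i!\,j!}{(k-i)!\,(k-j)!\,(i+j-k)!}\;y_k .\]
Here the coefficient of $y_k$ is read as an element of $\RR^{\phi_i+\phi_j-\phi_k}$.
\end{exam}

\section{Homology decompositions for classifying spaces}\label{pos}

In this section $G$ is cyclic. For a subgroup $C$, the space $(B_GK)^C$ is the disjoint union of the spaces $BZ_K(\rho)$, over the conjugacy classes of homomorphisms $\rho\colon C\to K$ \cite[VII.2]{May}. Two families follow at once from the case of rank one.

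\begin{prop}\label{classical}
The spaces $B_GU(n)$ and $B_GSp(n)$ split.
\end{prop}
\begin{proof}
Let $K_n$ denote $U(n)$ or $Sp(n)$. By \cite{BDK}, $H\wedge (B_GK_1)_+\simeq\bigvee_j\Sigma^{\gamma_j}H$. The Whitney sum gives a map
\[\bigvee_{j_1\leq\dots\leq j_n}\Sigma^{\gamma_{j_1}+\dots+\gamma_{j_n}}H\to H\wedge (B_GK_n)_+.\]
The irreducible complex or quaternionic representations of a cyclic group $C$ are one-dimensional. So $\coprod_n(B_GK_n)^C$ is a product of monoids $\coprod_j BU(j)$ or $\coprod_j BSp(j)$, one for each component of $(B_GK_1)^C$. Its homology is therefore the symmetric algebra on that of $(B_GK_1)^C$, and Lemma \ref{detect} applies.
\end{proof}

\begin{lemma}\label{vg}
If $p$ is very good for every simple factor of $K$, then $p$ is admissible.
\end{lemma}
\begin{proof}
Such a prime is not a torsion prime \cite{Bor}, and $\Lambda_{(p)}$ is the sum of a trivial module and the localized coroot lattices of the simple factors. So we may suppose that $K$ is simple and $p$ divides $|W|$.

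For $SU(n)$, a Sylow subgroup lies in $S_{n-1}$, which permutes the basis $\varepsilon_i-\varepsilon_n$. In types $B_n,C_n,D_n$ the prime is odd, $\Lambda_{(p)}=\Z_{(p)}^n$, and a Sylow subgroup lies in $S_n$. The remaining cases are $E_6$ at $5$, $E_7$ at $5$ and $7$, and $E_8$ at $7$. Here a Sylow subgroup lies in the Weyl group of the subsystem $D_5$, $A_7$ or $D_8$ respectively. The discriminants of these are powers of $2$, so they span orthogonal summands of $\Lambda_{(p)}$.
\end{proof}

Fix an admissible prime $p$ and localize everything at $p$. Write $M(K)=H\wedge B_GK_+$. Let $Q$ be a Sylow $p$-subgroup of $W$, and take coordinates on $\Lambda_{(p)}$ which $Q$ permutes.

We use the following results of Borel and Steinberg \cite{Bor,Ste}. If $p$ is not a torsion prime of $K$, the centralizer $Z$ of an element of $T$ of $p$-power order is connected, and $p$ is not a torsion prime of $Z$. Moreover $H^*(BZ;\Z_{(p)})=H^*(BT;\Z_{(p)})^{W_Z}$, where $W_Z$ is the stabilizer of the element.

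\begin{prop}\label{borel}
For every $p$-local module $N$ we have $[M(K),N]\cong[M(T),N]^W$. Further, $B_GK$ splits at $p$.
\end{prop}
\begin{proof}
The classes $\kappa(b_\mu)$ give an equivalence $M(T)\simeq\bigvee_\mu\Sigma^{\phi_\mu}H$, under which $Q$ permutes the summands. So the functor $N\mapsto[M(T),N]^Q$ is represented by the wedge $M_Q$ having one summand for each orbit of indices. The transfer from $Q$-invariants to $W$-invariants, divided by $[W:Q]$, is an idempotent on this functor. Hence $N\mapsto[M(T),N]^W$ is represented by a retract $M_W$ of $M_Q$. By Lemma \ref{KS}, $M_W$ is a subwedge.

The map $M(T)\to M(K)$ is $W$-invariant, so it induces $M_W\to M(K)$. We show that this is an equivalence. The mod $p$ cohomology of the $C$-fixed points is a representable functor of the module, being the dual of $\Psi^C$. All our modules have finite type. So by Lemma \ref{detect} it suffices to show that
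\[H^*((B_GK)^C;\F_p)\cong H^*((B_GT)^C;\F_p)^W\]
for every $p$-subgroup $C$, including the trivial one.

Since $C$ is cyclic, the conjugacy classes of homomorphisms $C\to K$ are the $W$-orbits in $\Hom(C,T)$. So we must show that $H^*(BZ;\F_p)=H^*(BT;\F_p)^{W_Z}$ for each centralizer $Z$. This holds over $\Z_{(p)}$. A Sylow $p$-subgroup of $W_Z$ is conjugate into $Q$, and so it permutes a basis of $H^*(BT;\Z_{(p)})$. Hence $H^1(W_Z;H^*(BT;\Z_{(p)}))=0$, and taking invariants commutes with reduction modulo $p$.
\end{proof}

\begin{mysubsection}{Proof of Theorem B}\label{pfB}
Write $\cA=\cA(\Lambda)$. Since $Q$ permutes an $\RR$-basis of $\cA$, the module $\cA^Q$ is free, and its formation commutes with base change. Applying the transfer idempotent, we find that
\[(N\otimes_\RR\cA)^W=N\otimes_\RR\cA^W\]
for every $\RR$-module $N$. With Theorem \ref{torusthm} and Proposition \ref{borel}, this proves (a). If all primes are admissible, the integral maps into $H_G^\bigstar(B_GT)^W$ are isomorphisms at every prime, and hence isomorphisms.

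By Lemma \ref{KS}, $\cA^W$ is a free $\RR$-module. A homogeneous basis gives a basis of $H_G^\bigstar(B_GK)$, and hence a splitting with summands in the same degrees. Call the sequence $(\alpha(p^k))_{k\geq0}$ the \emph{type} of $\alpha$. If $\beta$ has type zero, then $\RR^\beta=\Z_{(p)}$ contains a unit of $\RR$. So only the types of the basis elements matter.

To count them, consider the ring map $\RR\to\F_p$ which is reduction in degrees of type zero and vanishes in the other degrees. It is multiplicative, because $\RR^\beta\RR^{-\beta}\subseteq p\Z_{(p)}$ when $\beta$ has non-zero type. The algebra $\bar\cA=\F_p\otimes_\RR\cA$ is graded by type, and we need the Poincar\'e series of $\bar\cA^W$.

An element of $\cA^\alpha$ maps to $\sum c_\mu b_\mu\in\bar\cA$. Here the sum is over the $\mu$ for which $\phi_\mu$ has the type of $\alpha$, and $c_\mu$ is the coefficient of $x^\mu$. If $n$ has digits $n_k$ in base $p$, then $\phi_n$ has the type of $\sum n_k\phi_{p^k}$. It follows that $\chi\mapsto b_{p^k}(\chi)$ defines a $W$-equivariant linear map from $V=\Hom(\Lambda,\F_p)$ to $\bar\cA$, whose values have zero $p$th power. These maps induce an isomorphism
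\[\bigotimes_{k\geq0}B\cong\bar\cA,\qquad B=\Sym(V)/(\chi^p\mid\chi\in V),\]
in which the generators of the $k$th factor have the type of $\phi_{p^k}$.

The graded pieces of $B$ and $\Sym(V)$ are $p$-permutation $\F_pW$-modules. Such modules lift uniquely to $p$-permutation $\Z_pW$-lattices, compatibly with tensor products and invariants \cite[3.11.4]{Ben}. The lift of $\Sym(V)$ has graded character $1/\det(1-zw)$. The quotient $\Sym(V)\to B$ splits over $Q$, hence over $W$. So $\Sym(V)$ is the tensor product of $B$ with the subalgebra of $p$th powers. Therefore the lift of $B$ has graded character $\det(1-z^pw)/\det(1-zw)$, and averaging over $W$ proves (b). \qed
\end{mysubsection}

\section{The groups $SU(n)$ and $G_2$}\label{neg}

We treat two cases together. In the first, $K=SU(n)$ with $n\geq3$ and $p\mid n$. In the second, $K=G_2$ and $n=p=3$. In both,
\[\Lambda=\{x\in\Z^n\mid x_1+\dots+x_n=0\},\]
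and $W$ is $S_n$ or $S_3\times\{\pm1\}$ respectively. We localize at $p$, and call a polynomial \emph{integral} if its coefficients lie in $\Z_{(p)}$. The ring $H^*(BK)$ consists of the integral $W$-invariant polynomials on $\Lambda$.

Let $z=b_{p^2}$. Then $v_1(z)=p$, $v_k(z)=p+1$ for $k\geq2$, and $z\equiv x^{p^2}-x^p\pmod p$. For $p=3$ the polynomial $z$ is odd. Put
\[(Z,q)=\begin{cases}(1,\ 1)&\text{for }SU(n),\\ (z(x_1)z(x_2)z(x_3),\ 4)&\text{for }G_2,\end{cases}\qquad
\begin{aligned}d&=(n-1)(p-1)+qp^2,\\ m&=q(p+1)+1.\end{aligned}\]
Note that $q\equiv d\equiv1\pmod p$. Finally, set
\[\epsilon(x)=1-x^{p-1},\qquad\delta_i=\prod_{l\neq i}\epsilon(x_l),\qquad F_0=Z\sum_{i=1}^n\delta_i\,z(x_i),\qquad\zeta=\frac1p\sum_{i=1}^nz(x_i).\]
On $\Lambda$, the polynomial $F_0$ is $W$-invariant of degree at most $d$, and $\zeta$ is integral because $z$ is additive modulo $p$.

\begin{lemma}\label{top}
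Suppose that $B_GK$ splits at $p$ for $G=C_{p^m}$. Then there is an integral $W$-invariant polynomial $F'$ on $\Lambda$ with
\[\deg F'\leq d,\qquad F'\equiv F_0\pmod p,\qquad v_2(F')\geq m.\]
\end{lemma}
\begin{proof}
\emph{A characteristic class.} Consider the symmetric polynomial on $\Z^n$
\[F=Z\sum_{i=1}^n\big(\epsilon(x_1+\dots+x_n)-\epsilon(x_i)\big)\,\delta_i\,z(x_i).\]
If $\delta_i(x)$ is prime to $p$, then $p\mid x_l$ for all $l\ne i$, and the bracket is divisible by $p$. So the product of the bracket with $\delta_i$ has $v_k\geq1$ for $k\geq1$. It follows that $F\in\cA^\alpha(\Z^n)$, where
\[\alpha=N\lambda+(1+q(p-1))\lambda^p+q\lambda^{p^2}\]
and $N$ is large. On $\Lambda$ we have $F=F_0-pZ\zeta\prod_l\epsilon(x_l)$, which is $W$-invariant and congruent to $F_0$.

We set $t=1$ in Borel images, and so regard them as elements of $H^*(BK)/p^m$. By Theorem B for $U(n)$ and restriction, there is a class $\theta\in H^\alpha_G(B_GSU(n))$ with Borel image $F|_\Lambda$.

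For $G_2$ we apply the equivariant transfer \cite[IV.3]{LMS} of the bundle $B_GSU(3)\to B_GG_2$, whose fibre is $S^6$. The Borel image $F|_\Lambda$ is pulled back from the base, so the transfer multiplies it by $\chi(S^6)=2$. Dividing by $2$, we have in both cases a class $\theta\in H_G^\alpha(B_GK)$ with Borel image $F|_\Lambda$.

\emph{Truncation.} Let $\xi_i\in H_G^{\beta_i}(B_GK)$ be the basis given by the splitting, with $\beta_i$ complex. The Borel image of $\xi_i$ has degree $\beta_i(1)$, and the leading forms are a basis of $H^*(BK)/p^m$. So these images form a basis, and those with $\beta_i(1)\leq d$ span the polynomials of degree at most $d$. Write $\theta=\sum c_i\xi_i$, and put
\[\theta'=\sum_{\beta_i(1)\leq d}c_i\xi_i\in H^\alpha_G(B_GK).\]
Modulo $p$, the Borel image of $\theta$ is $F_0$, which has degree at most $d$. So the omitted $c_i$ have Borel images divisible by $p$. Lift the Borel image of $\theta'$ to an element $F'\in H^*(BK)$ of degree at most $d$. Then $F'\equiv F_0\pmod p$.

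\emph{Divisibility.} Each $x\in\Lambda$ defines a homomorphism $G\to T$, and so a $G$-map $BT\to B_GK$, with trivial action on $BT$. The pullback of $\theta'$ lies in
\[H^\alpha_G(BT)=\bigoplus_lH_G^{\alpha-2l}(\pt)\otimes H^{2l}(BT),\]
and its Borel image is $y\mapsto F'(x+y)$. The weights of $\alpha$ have valuations at most $2$, with sum $m$. So by (F3), the part of $F'(x+y)$ of degree $l$ has valuation at least $m-2l$. Thus $F'(x+p^2y)$ is divisible by $p^m$.
\end{proof}

\begin{lemma}\label{alg}
No integral $S_n$-invariant polynomial $F'$ has the three properties in Lemma \ref{top}.
\end{lemma}
\begin{proof}
Suppose that $F'$ has them. Then $f=(F_0-F')/p$ is integral and symmetric, of degree at most $d$. Consider the integral polynomial
\[g=f-Z\delta_n\zeta=\frac1p\Big(Z\sum_i(\delta_i-\delta_n)z(x_i)-F'\Big).\]
As a function on $\Lambda$, every $\delta_i$ is congruent modulo $p$ to the characteristic function of $p\Lambda$. Hence $v_2(\delta_i-\delta_n)\geq1$, and
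\[v_2(g)\geq m-1=q(p+1).\]

Use $x_1,\dots,x_{n-1}$ as coordinates on $\Lambda$. The Cartier operator on $\F_p[x_1,\dots,x_{n-1}]$ sends $(x_1\cdots x_{n-1})^{p-1}x^{p\nu}$ to $x^\nu$, and kills all other monomials. Up to sign it is the $p$th root of the operator $(\partial_1\cdots\partial_{n-1})^{p-1}$. The group $GL_{n-1}(\F_p)$ acts on the latter through $\det^{p-1}=1$, so the Cartier operator commutes with $S_n$. For an integral polynomial $a$, let $\CC(a)$ be the result of applying it to the degree $d$ part of $a$ modulo $p$. This is a form of degree $pq$. We compute it for the two terms of $f=Z\delta_n\zeta+g$.

Let $h=\frac1p\sum x_i^p$, which is integral on $\Lambda$. The sum of the Teichm\"uller vectors $[x_i]$ has Witt components $(0,h,\dots)$. Its third ghost component gives $\frac1p\sum x_i^{p^2}\equiv h^p\pmod p$. The leading form of $Z$ is $Z_0^p$, where $Z_0$ is $1$ or $(x_1x_2x_3)^3$. Therefore
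\[\CC(Z\delta_n\zeta)=\pm Z_0h.\]

Next write $g=\sum c_\mu b_\mu$. For $|\mu|=d$, the number $c_\mu$ is the coefficient of $x^\mu$ in $g$. If $\mu_i=p-1+p\nu_i$ with $|\nu|=pq$, then $S_2(\phi_\mu)=pq+\sum\lfloor\nu_i/p\rfloor$. This is less than $q(p+1)$ unless $p$ divides every $\nu_i$. So by Lemma \ref{amice}, $\CC(g)=\ell^p$ for a form $\ell$ of degree $q$. We obtain
\begin{equation}\tag{$**$}
\CC(f)=\pm Z_0h+\ell^p.
\end{equation}
The forms $\CC(f)$ and $Z_0h$ are symmetric, and hence so is $\ell$.

Since $n\geq3$, the group $S_n$ acts faithfully on $\Lambda/p$. The elementary symmetric functions $e_2,\dots,e_n$ are a system of parameters whose degrees multiply to $n!$. So they generate the invariants modulo $p$ \cite[3.7.5]{DK}. In particular, a symmetric form of degree prime to $p$ lies in the ideal of the invariant ring generated by the $e_j$ with $p\nmid j$.

Let $\sigma=(1,\dots,p)(p+1,\dots,2p)\cdots$, which has no fixed points. For $p\nmid j$, it permutes the monomials of $e_j$ freely. Hence a symmetric form of degree prime to $p$ lies in the image of $1+\sigma+\dots+\sigma^{p-1}$, and so does its image under the Cartier operator. Both vanish at every $\sigma$-fixed point of $\Lambda/p$.

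The vector $\xi=(1,\dots,1,1-p,0,\dots,0)$, with $p$ non-zero entries, is $\sigma$-fixed modulo $p$. As $d$ and $q$ are prime to $p$, we get $\CC(f)(\xi)=\ell(\xi)=0$. On the other hand $Z_0(\xi)\equiv1$, and
\[h(\xi)=\frac{p-1+(1-p)^p}{p}\equiv1\pmod p.\]
This contradicts $(**)$.
\end{proof}

The hypothesis $n\geq3$ enters only through the faithfulness of the action on $\Lambda/p$. This is what exempts $SU(2)$. The two lemmas together give the following.

\begin{thm}\label{nonsplit}
If $n\geq3$, $p\mid n$ and $G=C_{p^{p+2}}$, then $B_GSU(n)$ does not split at $p$. If $G=C_{3^{17}}$, then $B_GG_2$ does not split at $3$. \qed
\end{thm}

\begin{mysubsection}{Proof of Theorem A}\label{pfA}
A splitting restricts to subgroups, so (c) follows from Theorem \ref{nonsplit}.

For (a), suppose first that $B_GK$ splits at $p$ for the trivial group. Then $H_*(BK)$ has no $p$-torsion. So $p$ is not a torsion prime of $K$, and it does not divide the order of $\pi_1K=H_2(BK)$. We may therefore assume in both directions that $p\nmid|\pi_1K|$.

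Let $\tilde K=\prod K_i$ be the universal cover. For a $p$-group $C$, the map $\Hom(C,\tilde K)\to\Hom(C,K)$ is a homeomorphism. So $(B_G\tilde K)^C\to(B_GK)^C$ has fibre $B\pi_1K$, which is $p$-locally acyclic. By Lemma \ref{detect},
\[M(K)\simeq M(\tilde K)\simeq\bigwedge_i M(K_i).\]
Each $M(K_i)$ is a retract of this smash product. By Lemma \ref{KS}, $B_GK$ splits at $p$ if and only if every $B_GK_i$ does.

For symplectic factors and for very good primes, the splitting is given by Proposition \ref{classical}, Lemma \ref{vg} and Proposition \ref{borel}. At torsion primes it fails for the trivial group. The torsion primes are $2$ for $Spin(n)$ with $n\geq7$ and for $G_2$; $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$ \cite{Bor}. The only cases left are $SU(n)$ with $n\geq3$ and $p\mid n$, and $G_2$ with $p=3$. These are excluded by Theorem \ref{nonsplit}.

Finally, no simple group has all primes very good. So (b) follows from (a) and Proposition \ref{classical}. \qed
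\end{mysubsection}

\section{Projective spaces of arbitrary representations}\label{proj}

In this section $V=\lambda^{s_0}+\lambda^{s_1}+\cdots$ has arbitrary weights. An ordering of the weights gives $P(V)$ a cell structure with cells $D(\omega_n)$, where $\omega_n=\sum_{i<n}\lambda^{s_i-s_n}$.

For $G=C_p$ we order the weights \emph{in rounds}, as in \cite{BDK}. That is, we list one copy of each weight that occurs, then a second copy of each weight that occurs at least twice, and so on. For $G=C_{p^2}$ we order each congruence class modulo $p$ in rounds. This determines, for each weight, the pair $(\omega_n(p),\omega_n(p^2))$. We then merge the lists so that these pairs are lexicographically non-decreasing.

\begin{prop}\label{psquare}
For $G=C_p$ or $C_{p^2}$ and these orderings, the cell filtration gives $H\wedge P(V)_+\simeq\bigvee_n\Sigma^{\omega_n}H$.
\end{prop}
\begin{proof}
As in Theorem \ref{torusthm}, we must extend the class of the $n$th cell over the later cells. The obstruction at the $j$th cell lies in $H_G^{\beta+1}(\pt)$, where $\beta=\omega_n-\omega_j$. We have $\beta(1)<0$ and $\beta(p)\leq0$. By (F2), the group vanishes unless $G=C_{p^2}$ and $c=\beta(p^2)>0$. This settles $C_p$. In the remaining case, the ordering forces $b=-\beta(p)>0$.

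The map $a_1\colon H_G^{\gamma-\lambda}(\pt)\to H_G^\gamma(\pt)$ is an isomorphism when $\dim\gamma<0$, because $G$ acts freely on $S(\lambda)$. Together with (F1), this gives
\[H^{\beta+1}_G(\pt)\cong\tilde H_G^{2c+1}(S^{(b+c)\lambda^p})\cong H^{2c}(L;\Z)\cong\Z/p,\]
where $L$ is the lens space $S^{2(b+c)-1}/C_p$.

There is a ring map of $G/C_p$-spectra $\Phi^{C_p}H\to H\underline{\F}_p$ \cite{Fuh}. It induces a multiplicative map of cohomology theories
\[\psi\colon H_G^\gamma(X)\to H_{G/C_p}^{\gamma^{C_p}}(X^{C_p};\underline{\F}_p).\]
This sends $a_1$ to $1$, and is reduction modulo $p$ on inflated classes. On the group above it is therefore the injection $H^{2c}(L;\Z)\to H^{2c}(L;\F_p)$.

The $C_p$-fixed set of $P(V)$ is a disjoint union of projective spaces of representations of $G/C_p$, each ordered in rounds. By the case of $C_p$, the connecting maps of its cell filtration vanish. So $\psi$ kills the obstruction, which is therefore zero.
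\end{proof}

\begin{prop}\label{pcube}
Let $G=C_{p^3}$ and $V=5\,\C+\sum_{i=0}^5\lambda^{1+pi}$. Then $P(V)$ does not split.
\end{prop}
\begin{proof}
Suppose that it does, and let $\Sigma^\alpha H$ be the summand of dimension $20$, with $\alpha$ complex. Restrict to $C_{p^2}$ and compare with the top cell in Proposition \ref{psquare}. Lemma \ref{KS}(a) gives $\alpha(p)=5$ and $\alpha(p^2)=\lfloor5/p\rfloor\leq2$.

The tangent representation $\tau$ at a point of $P(5\,\C)$ has $\tau(p)=\tau(p^2)=4$. The collapse map $P(V)\to S^\tau$ yields a class in $H^\beta_G(\pt)$ of underlying degree $\pm1$, where $\beta=\tau-\alpha$ satisfies
\[\beta(1)=0,\qquad\beta(p)=-1,\qquad c=\beta(p^2)\geq2.\]

Multiply this class by the $p$th power map $S^\lambda\to S^{\lambda^p}$. The new grading $\beta'$ has $\beta'(1)=\beta'(p)=0$. By (F1) and (F4), the product is inflated from a class $\eta$ for $\bar G=G/C_p$, of underlying degree $\pm p$. The grading of $\eta$ has complex dimension $0$, and its fixed part under the subgroup of order $p$ in $\bar G$ has complex dimension $c$.

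So, by (F1) and (F4) again, the class $a_1^c\eta$ for $\bar G$ is inflated from the quotient of $\bar G$ of order $p$. Its Borel image is $\pm p\,t^c\neq0$ in $H^{2c}(B\bar G)=\Z/p^2$. But the image of inflation in this group is generated by $(pt)^c=0$, a contradiction.
\end{proof}

\begin{thm}\label{cubefree}
For cyclic $G$, all the spaces $P(V)$ split if and only if $|G|$ is cube-free.
\end{thm}
\begin{proof}
If $p^3$ divides $|G|$, take $V$ as in Proposition \ref{pcube} and restrict to $C_{p^3}$.

Now suppose that $|G|>1$ is cube-free. For each non-trivial Sylow subgroup $P$, Proposition \ref{psquare} gives generators $x_n^P\in H^P_{\omega_n^P}(P(V))$ restricting to the standard generator of $H_{2n}$. Pull $\omega_n^P$ back along the projection $G\to P$, and put
\[\alpha_n=2n+\sum_P(\omega_n^P-2n).\]
This restricts to $\omega_n^P$ on $P$. Choose integers $c_P$ with $\sum c_P[G:P]=1$, and let $x_n=\sum c_P\tr_P^G(x_n^P)$, of degree $\alpha_n$.

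The $x_n$ restrict to a basis of the underlying homology. All the actions extend to $\T$, so $G$ acts trivially on the homology of all fixed sets. Hence for $e\ne C\leq P$,
\[\Psi^C(x_n)=c_P[G:P]\,\Psi^C(x_n^P)=\Psi^C(x_n^P).\]
The result follows from Lemma \ref{detect}.
\end{proof}

\section{Non-cyclic groups}\label{noncyc}

For a general finite group it is natural to allow all invertible modules as summands.

\begin{thm}\label{sylow}
Let $G$ be a finite group. The module $M=H\wedge B_GS^1_+$ is a wedge of invertible modules if and only if the Sylow subgroups of $G$ are cyclic.
\end{thm}
\begin{proof}
Suppose that the Sylow subgroups are cyclic. Choose one Sylow subgroup $P$ for each prime, and integers $c_P$ with $\sum c_P[G:P]=1$. Every module is then a retract of the sum of the modules induced from its restrictions to the $P$. So equivalences and compactness are detected on these subgroups. Compact modules are dualizable, so invertibility is detected there too.

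Over $P$ we have $M\simeq\bigvee\Sigma^{\phi_n}H$. Let $\pi_n^P$ be the projection onto the $n$th summand. Put $e_n=\sum c_P\tr_P^G(\pi_n^P)$, and let $M_n$ be the mapping telescope of $e_n$. On underlying homology, $e_n$ is the projection onto degree $2n$.

Over $P$, for $j>i$, we have
\[[\Sigma^{\phi_j}H,\Sigma^{\phi_i}H]=\tilde H^0(S^{\phi_j-\phi_i}/P)=0.\]
So the matrix of $e_n$ is triangular, with the same diagonal as $\pi_n^P$. For $e\neq C\leq P$, the space $\Psi^C(M)$ is finite-dimensional in each degree, with one basis element $\beta_j$ for each summand. It follows that $\Psi^C(M_n)$ is one-dimensional and spanned by the image of $\beta_n$, while $\beta_j$ maps to zero for $j>n$.

By Lemma \ref{detect}, $\Sigma^{\phi_n}H\to M_n$ is an equivalence over $P$. Hence $M_n$ is invertible, and $\bigvee M_n\simeq\prod M_n$. The same lemma shows that $M\to\prod M_n$ is an equivalence.

Conversely, suppose that $M=\bigvee L_n$, where $L_n$ is invertible of underlying dimension $2n$. For a $p$-subgroup $C$, let $d_n(C)\geq0$ be the degree of the one-dimensional space $\Psi^C(L_n)$, with $d_n(e)=2n$. If $C$ is cyclic, Lemma \ref{KS}(a) gives $d_n(C)=2\lfloor n/|C|\rfloor$.

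By the theorem of Miller \cite{Mil}, in the form proved in \cite{Fuh}, the dimension function of an invertible $H\underline{\F}_p$-module over a $p$-group satisfies the Borel--Smith conditions. In particular, for $p$-subgroups $N\lhd A$ with $A/N\cong C_p\times C_p$,
\[d_n(N)-d_n(A)=\sum_{N<C<A}\big(d_n(C)-d_n(A)\big).\]

A non-cyclic $p$-group contains a subgroup $A$ isomorphic to $C_p\times C_p$ or $Q_8$. In the first case take $N=e$ and $n=1$. In the second, take $N$ to be the centre and $n=2$. In both cases $d_n(N)=2$, and the $p+1$ intermediate subgroups are cyclic with $d_n(C)=0$. The relation becomes $p\,d_n(A)=-2$, which is impossible.
\end{proof}

\end{document}
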